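\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\nat}{\mathbb N}
\newcommand{\rat}{\mathbb Q}
\newcommand{\real}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Ls}{\mathcal S}
\newcommand{\lp}{\mathtt{(}}
\newcommand{\rp}{\mathtt{)}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\Lbal}{L_{\mathrm{bal}}}
\newcommand{\Lmid}{L_{\mathrm{mid}}}
\newcommand{\pad}[1]{\langle #1\rangle}
\newcommand{\ok}{$\surd$}
\newcommand{\ko}{$\times$}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title{Two-Way Quantum Automata Cannot Recognize Balanced Parentheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
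A two-way finite automaton with quantum and classical states (2QCFA) assigns to
each word a probability of acceptance, and a cut-point turns this function into
a language. Ambainis and Watrous, who introduced the model, asked in 2002
whether it can recognize the language of balanced parentheses, or the language
of words whose middle letter is~$a$.

We first show that it can recognize neither. This holds for every cut-point,
isolated or not, for arbitrary amplitudes, and with no bound on the running
time. For parentheses, we simulate the automaton on padded words by a weighted
automaton with invertible matrices. We then show, by perturbing a matrix and
pumping it, that every further level of nesting requires a further dimension.

We next apply the same argument to groups. The word problem of a finitely
generated torsion-free group is recognized by a 2QCFA with algebraic amplitudes
if and only if the group is linear over the rationals.

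Third, we deduce that the languages of 2QCFA are not closed under
concatenation, star, or letter-to-letter morphisms.
\end{abstract}

\section{Introduction}

A probabilistic automaton defines a quantitative language, which maps each word
to its probability of acceptance. Comparing this probability with a threshold,
called the \emph{cut-point}, gives a boolean language. If the head moves in one
direction and the cut-point is isolated, that is, if the error is bounded, then
the language is regular~\cite{Rab63}. With a two-way head, an automaton can
recognize $\{a^nb^n \mid n\geq 0\}$ with bounded error~\cite{Fre81}, although
not in polynomial expected time~\cite{DS90}.

Ambainis and Watrous~\cite{AW02} added a quantum register of fixed size to the
two-way automaton and kept the head classical. Their \emph{automata with
quantum and classical states} (2QCFA) recognize $\{a^nb^n \mid n\geq 0\}$ in
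polynomial expected time, and the palindromes in exponential expected time. At
the end of their paper they asked whether a 2QCFA can recognize either of the
languages
\begin{align*}
\Lbal &= \{w\in\{\lp,\rp\}^* \mid \text{the parentheses of $w$ are balanced}\},\\
\Lmid &= \{xay \mid x,y\in\{a,b\}^*,\ |x|=|y|\}.
\end{align*}

Later work showed that the model is strong. It recognizes with bounded error
the zero set of every weighted automaton with rational weights~\cite{YS10}.
This includes the word problem of a free group (see also~\cite{Rem20}), where
parentheses may cancel in both orders. With arbitrary amplitudes it recognizes
uncountably many languages~\cite{SY17}. The strongest lower bound that we know
is due to Remscrim~\cite{Rem21}: the expected running time is at least a fixed
power of the number of prefixes that the language distinguishes on words of
length at most~$n$. This excludes subexponential time for $\Lmid$, but it does
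not apply when time is unrestricted. It gives nothing for $\Lbal$, where the
number of prefixes is linear in~$n$.

In this paper, we answer both questions in the negative
(Theorems~\ref{theo:bal} and~\ref{theo:mid}). We make no assumption on the
amplitudes, the running time or the error, and the automaton need not halt. In
particular, $\Lbal$ is not recognized by any probabilistic automaton with a
cut-point, one-way or two-way.

The language $\Lmid$ yields to a counting argument. Counting cannot work for
$\Lbal$ (see Example~2), and there our argument resembles two observations of
Chatterjee, Doyen and Henzinger on weighted automata~\cite{CDH09}. The first is
that a language defined by an isolated cut-point survives a small perturbation
of the weights. The second is their proof that sum and limit-average automata
cannot compute the minimum of two letter counts: a cycle whose weight has the
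wrong sign can be repeated until it overturns the value. Balance is a condition
on the minimum of a count over all prefixes, and we play perturbation and pumping
against each other.

We have no isolated cut-point, so we obtain stability from convexity. The
matrices of the words that are harmless in a given context generate a convex
cone. An interior point of this cone can be perturbed slightly, in any
direction of the linear span, and then repeated any number of times without
crossing the cut-point. If the matrix of a harmful word were in the span, we
could perturb in its direction, and the effect would grow linearly with the
number of repetitions. Hence every level of nesting enlarges the span, which is
impossible in finite dimension. This argument needs a one-way automaton with
invertible matrices. We show that every 2QCFA behaves like one, up to a
nonnegative factor, when a suitable padding word is inserted throughout the
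input.

In the last part of the paper, we draw two further consequences. A finitely
generated torsion-free group has a word problem that is recognized with
algebraic amplitudes exactly when it embeds in some $\GL_n(\rat)$. Moreover,
the languages of 2QCFA, which are closed under the boolean operations and
reversal~\cite{Qiu08}, are not closed under concatenation, star, or morphisms
(see \tablename~\ref{tab:summary}).

\smallskip\noindent{\it Related work.}
The cut-point languages of one-way probabilistic automata are called
\emph{stochastic}, and they coincide with those of weighted automata over the
reals~\cite{Tur69}. Some context-free languages are not
stochastic~\cite{NH71}, but we know of no earlier proof of this for $\Lbal$.
Ka\c{n}eps showed that two-way probabilistic automata recognize only stochastic
languages~\cite{Kan89}. Theorem~\ref{theo:linear} plays the role of his result
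for quantum automata, where the set of configurations that never halt can
depend on the input in a nonregular way (Example~1). Dwork and Stockmeyer
proved that $\Lmid$ and the palindromes have no two-way probabilistic automaton
with bounded error~\cite{DS92}. Zheng, Qiu and Gruska gave an interactive proof
for $\Lmid$ with a 2QCFA as verifier, and suspected that the prover cannot be
removed~\cite{ZQG15}. Remscrim constructed 2QCFA for many word
problems~\cite{Rem20} and proved lower bounds on their running
time~\cite{Rem21}. Our results do not cover automata whose head is in
superposition.

Several of our tools are borrowed. Summarizing a factor by its effect on the
head crossings is the method of~\cite{DS90,Rem21}, and the summaries compose by
Redheffer's star product~\cite{Red62}. It is classical that minors linearize
such fractional maps, that a product of minimal rank yields invertible
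matrices, and that exterior powers linearize a quotient group, as in
Chevalley's theorem. Counting sign vectors is a standard way to show that a
language is not stochastic~\cite{Paz71}. The idea of inserting a dominant
symbol at many positions, one level after another, was suggested by Beigel's
lower bound for the odd-max-bit function~\cite{Bei94}.

\section{Two-Way Quantum Automata}\label{sec:definitions}

Let $V$ be the real vector space of Hermitian $k\times k$ matrices, let
$d=k^2$ be its dimension, and let $V_+$ be the cone of positive semidefinite
matrices. We use the real and imaginary parts of the entries as coordinates,
and we identify linear maps with real matrices.

A linear map $T:V\to V$ is \emph{positive} if $T(V_+)\subseteq V_+$. It is
\emph{substochastic} if moreover $\tr(T\rho)\leq\tr\rho$ for all $\rho\in V_+$.
We write $T\leq T'$ if $T'-T$ is positive. The same terms apply to $V^2$, with
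the cone $V_+^2$ and the sum of the two traces. The powers of a substochastic
map are bounded, because $V=V_+-V_+$ and the trace bounds the norm on~$V_+$.

\paragraph{\bf Two-way automata.}
A \emph{two-way automaton} is a tuple $\A=(V,\rho_I,\Sigma,\Phi)$ where:
\begin{itemize}
\item $\rho_I\in V_+$ is the initial state, and has trace~$1$;
\item $\Sigma$ is a finite alphabet, which does not contain the endmarkers
$\lend$ and $\rend$;
\item $\Phi$ gives, for each $a\in\Sigma\cup\{\lend,\rend\}$, two positive maps
$\Phi_a^{\leftarrow}$ and $\Phi_a^{\rightarrow}$ whose sum is substochastic.
\end{itemize}
We say that $\A$ is \emph{over} a subfield $\F$ of $\real$ if these maps have
their entries in~$\F$.

A \emph{passage} through a nonempty word $x=a_1\dots a_n$ is a sequence of
positions $i_0,\dots,i_m$ in which consecutive positions differ by~$1$, such
that $i_0\in\{1,n\}$, $i_m\in\{0,n+1\}$, and $1\leq i_j\leq n$ for $j<m$. A move
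from position~$i$ applies $\Phi_{a_i}^{\leftarrow}$ or
$\Phi_{a_i}^{\rightarrow}$, according to its direction, and the \emph{weight} of
the passage is the composition of these maps. Define
\begin{itemize}
\item $r_x$ and $t_x$ as the total weights of the passages from $1$ to $0$, and
from $1$ to $n+1$;
\item $r'_x$ and $t'_x$ as the total weights of the passages from $n$ to $n+1$,
and from $n$ to $0$.
\end{itemize}
By induction on $m$, the passages with a given start and at most $m$ moves have
a substochastic total weight. So these series converge absolutely, and
$r_x+t_x$ and $r'_x+t'_x$ are substochastic. The \emph{acceptance probability}
of $w\in\Sigma^*$ is
$$p_\A(w)=\tr(t_{\lend w\rend}\,\rho_I).$$
Thus the automaton starts on $\lend$, and accepts by leaving the tape on the
right.

A 2QCFA has a finite control and a quantum register. In each step it applies a
unitary map or a measurement, chosen by the control state and the scanned
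symbol, and the outcome determines the next state and the head move. Every
2QCFA is a two-way automaton in our sense, with the same acceptance
probabilities. To see this, store the control state in the register, replace a
stationary move by a move to a neighbouring cell and back, discard the
rejecting branches, and let the accepting states walk off the right end. If the
amplitudes are algebraic, then the result is over the field of real algebraic
numbers. Probabilistic automata are the special case of diagonal matrices.

\paragraph{\bf Cut-point languages.}
We say that $\A$ \emph{recognizes $L$ with a cut-point} if
$L=\{w\in\Sigma^*\mid p_\A(w)\bowtie\eta\}$ for some $\eta\in\real$ and some
${\bowtie}\in\{>,\geq,<,\leq\}$. This notion is invariant under
complementation of~$L$. A 2QCFA recognizes $L$ with \emph{bounded error} if it
halts almost surely and, for some $\epsilon<\frac12$, it answers correctly on
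every word with probability at least $1-\epsilon$. This is a special case of
recognition with a cut-point.

\paragraph{\bf Notations.}
The \emph{height} $H(w)$ of $w\in\{\lp,\rp\}^*$ is its number of opening
parentheses minus its number of closing parentheses. We let $\depth(w)$ be the
maximum of $-H(x)$ over the prefixes $x$ of~$w$. Then $w\in\Lbal$ if and only
if $H(w)=\depth(w)=0$.

\smallskip\noindent{\it Example 1.}
Consider an automaton that shuttles over a factor delimited by two marker
letters. On each sweep to the right, it rotates a qubit by an irrational
multiple of $\pi$ for every opening parenthesis, and by the opposite angle for
every closing one. It leaves the factor as soon as a measurement at the end of
a sweep shows that the qubit has moved. It is trapped forever exactly when the
factor has height~$0$. Such traps make the linear system for $p_\A(w)$
singular, on a nonregular set of words.

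\smallskip\noindent{\it Example 2.}
For $n\in\nat$, consider the function
$$w\ \mapsto\ n+\tfrac32-(n+2)\,H(w)^2-\sum_{x\text{ prefix of }w}(n+2)^{-H(x)}.$$
It is positive on a word $w$ of length at most $n$ if and only if $w\in\Lbal$,
and it is computed by a weighted automaton whose number of states does not
depend on~$n$. Therefore no finite set of words shows that $\Lbal$ needs more
than a fixed number of states.

\paragraph{\bf Zero sets.}
A \emph{weighted automaton} over $\rat$ computes a function
$g(a_1\dots a_n)=\beta\,T_{a_n}\cdots T_{a_1}\iota$, where the row vector
$\beta$, the matrices $T_a$ and the column vector $\iota$ are rational. These
functions are closed under sum and product. Hence their \emph{zero sets}
$g^{-1}(0)$, which include the regular languages, are closed under union and
intersection. All our positive results use the following construction of
Yakary{\i}lmaz and Say.

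\begin{proposition}[\cite{YS10}]\label{prop:zero}
The zero set of a weighted automaton over $\rat$ is recognized with bounded
error by a 2QCFA with algebraic amplitudes.
\end{proposition}

\begin{proof}
Clearing denominators does not change the zero set, so assume that $\beta$,
$T_a$ and $\iota$ are integral. Let $c>0$ be a small rational number. The
automaton prepares a state proportional to $(\iota,1)$ and sweeps the input. On
letter $a$, it measures with the operators $K_a=c\,(T_a\oplus 1)$ and
$(I-K_a^*K_a)^{1/2}$, and it restarts on the second outcome. On $\rend$, it
measures with the operators $(\xi,y)\mapsto c\beta\xi$ (reject),
$(\xi,y)\mapsto cy/2$ (accept), and a third one that completes the measurement
(restart). Each measurement can be implemented by an algebraic unitary map and
a projective measurement on a larger register. One sweep rejects and accepts
with probabilities $\theta g(w)^2$ and $\theta/4$, for some $\theta>0$. So the
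automaton halts almost surely, and it accepts with probability
$1/(1+4g(w)^2)$. This is $1$ if $g(w)=0$, and at most $\frac15$ otherwise.
\qed
\end{proof}

\section{From Two-Way Automata to Weighted Automata}\label{sec:linear}

Fix a two-way automaton $\A$ over $\F$. We show that prefixing a word acts
linearly on a certain vector of minors, provided that the number of traps at
the junction is known. We then use padding to keep this number constant.

\subsection{Scattering matrices}

The \emph{scattering matrix} of a nonempty word $x$ is the substochastic map
$$S_x=\begin{pmatrix} r_x & t'_x\\ t_x & r'_x\end{pmatrix}$$
on $V^2$. Its input is the pair of states that enter $x$ from the left and from
the right. Its output is the pair of states that leave $x$ to the left and to
the right.

We use two instances of the \emph{feedback series}
\begin{equation}\label{eq:feedback}
F(S)=P+\sum_{j\geq0}QS(CS)^jB.
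\end{equation}
Both are obtained by cutting a passage each time it enters or leaves a nonempty
factor~$y$. The term of index $j$ collects the passages that visit $y$ exactly
$j+1$ times.
\begin{itemize}
\item \emph{Prefixing a nonempty word $x$.} We have $S_{xy}=F(S_y)$ for
$$P=\diag(r_x,0),\quad Q=\diag(t'_x,I),\quad C=\diag(r'_x,0),\quad
B=\diag(t_x,I).$$
Here $CS_y$ has the same nonzero eigenvalues as $r'_xr_y$, with the same
multiplicities.
\item \emph{Closing with a context $(u,v)$.} We have $p_\A(uyv)=F(S_y)$ for
$$P=0,\quad Q(\xi,\zeta)=\tr(t_{v\rend}\,\zeta),\quad
C=\diag(r'_{\lend u},r_{v\rend}),\quad B=(t_{\lend u}\,\rho_I,0),$$
where $Q$ is a row vector and $B$ is a column vector.
\end{itemize}
In both cases $CS_y$ is substochastic and the series converges.

For a square matrix $S$, let $m(S)$ be the vector of all its minors, in a fixed
order. The first coordinate is the empty minor~$1$, and the entries of $S$ are
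among the other coordinates. Multiplicities of eigenvalues are always algebraic.

\begin{lemma}\label{lem:minors}
Let $P,Q,C,B$ be real matrices of sizes $\ell\times\ell$, $\ell\times n$,
$n\times n$ and $n\times\ell$. There are matrices $M_0,\dots,M_n$, whose entries
are integer polynomials in those of $P,Q,C,B$, with the following property. Let
$S$ be an $n\times n$ matrix such that $CS$ has bounded powers
and~\eqref{eq:feedback} converges, and let $\kappa$ be the multiplicity of $1$
as an eigenvalue of $CS$. Then
$$M_j\,m(S)=0\ \text{ for } j<\kappa,\qquad
M_\kappa\,m(S)=c\cdot m(F(S))\ \text{ for some } c>0.$$
\end{lemma}

\begin{proof}
For $0\leq z<1$ the matrix $I-zCS$ is invertible. Its determinant $\Delta(z)$ is
positive, since it is continuous and $\Delta(0)=1$. Therefore
$\Delta(z)/(1-z)^\kappa$ tends to some $c>0$ as $z\to1$. By Abel's theorem,
$F_z=P+QS(I-zCS)^{-1}B$ tends to $F(S)$.

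The matrix $F_z$ is the Schur complement of the upper left block in
$$\begin{pmatrix} I-zCS & B\\ -QS & P\end{pmatrix}=
\begin{pmatrix} I & zC & B\\ 0 & Q & P\end{pmatrix}
\begin{pmatrix} I & 0\\ -S & 0\\ 0 & I\end{pmatrix}.$$
Hence each minor of $F_z$, multiplied by $\Delta(z)$, is a minor of the
left-hand side. Expand this minor by the Cauchy--Binet formula. The minors of
the first factor are integer polynomials in $z$ and the entries of $P,Q,C,B$.
Each minor of the second factor is zero or, up to a fixed sign, a fixed minor
of~$S$. So there is a matrix $M(z)$ of such polynomials, independent of $S$,
with
$$M(z)\,m(S)=\Delta(z)\cdot m(F_z).$$
Let $M_j$ be the coefficient of $(1-z)^j$ in $M(z)$. The polynomial vector
$M(z)\,m(S)$, divided by $(1-z)^\kappa$, tends to $c\cdot m(F(S))$ as $z\to1$.
This gives both claims.
\qed
\end{proof}

In particular, the entries of $S_{xy}$ are ratios of coordinates of
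$M_\kappa\,m(S_y)$. By induction on the length, all scattering matrices have
their entries in~$\F$.

\subsection{Traps}

For nonempty words $x$ and $y$, let $\kappa(x,y)\leq d$ be the multiplicity of
$1$ as an eigenvalue of $r'_xr_y$. It measures the states that cross the
boundary between $x$ and $y$ forever, without leaving $xy$. Extending the words
cannot destroy such states.

\begin{lemma}\label{lem:traps}
For all nonempty words $x,y$ and all words $x',y'$, we have
$\kappa(x'x,yy')\geq\kappa(x,y)$.
\end{lemma}

\begin{proof}
Let $T=r'_xr_y$ and $T'=r'_{x'x}r_{yy'}$. Every passage counted in $r_y$ is
counted in $r_{yy'}$, and similarly for $r'_x$. So $T\leq T'$, and both maps are
substochastic.

Since $T$ has bounded powers, its eigenvalue $1$ has no nontrivial Jordan block,
and the averages $\frac1n\sum_{j<n}T^j$ converge to a projection onto the fixed
space of~$T$. This space has dimension $\kappa(x,y)$. The projection is positive
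and $V=V_+-V_+$, so the fixed space is spanned by elements of $V_+$.

Let $\rho\in V_+$ be fixed by $T$. Then $T'\rho-\rho=(T'-T)\rho$ lies in $V_+$
and has trace at most~$0$, so it is zero. Hence $T'$ fixes the whole fixed space
of~$T$.
\qed
\end{proof}

\subsection{Padding}

Let $W$ be a submonoid of $\Sigma^*$. A \emph{list} is a finite, possibly empty,
sequence $s=(x_1,\dots,x_n)$ of words of~$W$. Given words $e,f\in W$ and square
matrices $G(x)$ for $x\in W$, we write
$$\pad{s}=(fx_1e)(fx_2e)\cdots(fx_ne)\,f
\qquad\text{and}\qquad G(s)=G(x_1)\cdots G(x_n).$$
The next theorem says that $\A$ behaves on the padded words $\pad{s}$ like a
ratio of two weighted automata with invertible matrices. The morphism $\pi$ is
needed only for word problems. Elsewhere we take the trivial group.

\begin{theorem}\label{theo:linear}
Let $W$ be a submonoid of $\Sigma^*$ that contains a nonempty word, and let
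$\pi$ be a morphism from $W$ onto a group. There are words $e,f\in W$ with
$\pi(e)=\pi(f)=1$, an integer $q\geq1$, and matrices $G(x)\in\GL_q(\F)$ for
$x\in W$, such that the following holds. For all $u,v\in\Sigma^*$ and every
nonempty set $\Ls$ of lists, there are linear forms $D$ and $N$ on
$\real^{q\times q}$ with:
\begin{enumerate}
\item $D(G(s))\geq0$ and $N(G(s))=D(G(s))\cdot p_\A(u\pad{s}v)$ for all
$s\in\Ls$;
\item $D(G(s))>0$ for some $s\in\Ls$.
\end{enumerate}
\end{theorem}

\begin{proof}
First, we make the number of traps constant. Choose nonempty words
$x_0,y_0\in W$ for which $\kappa^*=\kappa(x_0,y_0)$ is maximal. Let
$e=y_0w_0x_0$, where $w_0\in W$ is such that $\pi(e)=1$. If $x\in W$ ends with
$e$ and $y\in W$ begins with $e$, then $\kappa(x,y)=\kappa^*$ by
Lemma~\ref{lem:traps} and maximality.

For $x\in W$, let $M(x)$ be the square matrix $M_{\kappa^*}$ that
Lemma~\ref{lem:minors} gives for prefixing the word $exe$. Its entries are
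in~$\F$. For every $y\in W$ that begins with $e$, we have
\begin{equation}\label{eq:step}
M(x)\,m(S_y)=c\cdot m(S_{exey})\quad\text{for some } c>0.
\end{equation}
The word $exey$ again lies in $W$ and begins with $e$, so~\eqref{eq:step} can be
iterated.

Second, we make the matrices invertible. Choose a product
$Z=M(z_1)\cdots M(z_j)$ of minimal rank, where $j\geq1$ and the $z_i$ range
over~$W$. Appending a factor does not increase the rank, so we may assume that
$\pi(z_1\cdots z_j)=1$. Let $f=(ez_1e)\cdots(ez_je)\,e$. Let $U$ be the image
of~$Z$, and let $\xi=Z\,m(S_e)\in U$. By~\eqref{eq:step}, $\xi$ is a positive
multiple of $m(S_f)$, so $q=\dim U\geq1$.

For $x\in W$, the map $ZM(x)$ sends $U$ onto the image of $ZM(x)Z$. This image
is contained in $U$, and by minimality of the rank it is equal to~$U$. Let
$G(x)$ be the matrix of the restriction of $ZM(x)$ to $U$, in a basis that
consists of columns of~$Z$. Then $G(x)\in\GL_q(\F)$. We let $q\times q$ matrices
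act on $U$ through this basis. By~\eqref{eq:step}, for every list $s$,
\begin{equation}\label{eq:list}
G(s)\,\xi=c_s\cdot m(S_{\pad{s}})\quad\text{for some } c_s>0.
\end{equation}

Third, we close with the context $(u,v)$. Let $C$ and $M_0,\dots,M_{2d}$ now be
the matrices for this instance of Lemma~\ref{lem:minors}. Since $\ell=1$, each
$M_j$ has two rows. Let $\kappa_s$ be the multiplicity of $1$ as an eigenvalue
of $CS_{\pad{s}}$, and let $\kappa$ be the minimum of $\kappa_s$ over
$s\in\Ls$. Define $D(X)$ and $N(X)$ as the two coordinates of $M_\kappa X\xi$.
By~\eqref{eq:list} and Lemma~\ref{lem:minors}, the pair $(D(G(s)),N(G(s)))$ is
zero if $\kappa_s>\kappa$, and it is a positive multiple of
$(1,p_\A(u\pad{s}v))$ if $\kappa_s=\kappa$.
\qed
\end{proof}

\section{Expressiveness Results for Two-Way Automata}

We first prove the perturbation argument outlined in the introduction. We then
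consider in turn $\Lbal$, $\Lmid$, and word problems.

\subsection{Perturbing and pumping}

The next lemma concerns a matrix $E$ whose presence anywhere in a product
reverses the sign of a linear form. It shows that such a matrix cannot be a
linear combination of harmless ones, unless the form is trivial.

\begin{lemma}\label{lem:pump}
Let $\mathcal M$ be a set of real $q\times q$ matrices that contains $I$ and is
closed under products, and let $\B$ be its linear span. Let $E\in\B$ be
invertible. Let $\varphi$ be a linear form on $\B$ such that, for all $j\geq1$
and all $X_0,\dots,X_j\in\mathcal M$,
\begin{equation}\label{eq:signs}
\varphi(X_0)\geq0\qquad\text{and}\qquad\varphi(X_0EX_1\cdots EX_j)\leq0.
\end{equation}
Then $\varphi=0$.
\end{lemma}

\begin{proof}
The space $\B$ is an algebra, and it contains $E^{-1}$ by the Cayley--Hamilton
theorem. Let $K$ be the convex cone of nonnegative linear combinations of
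elements of $\mathcal M$. It is closed under products, and by multilinearity
\eqref{eq:signs} holds for all $X_0,\dots,X_j\in K$.

Since $K$ spans $\B$, it has an interior point $X$ in~$\B$. After adding a small
multiple of $I$, we may assume that $X$ is invertible. Choose $\epsilon>0$ so
small that
$$X+\epsilon XE\in K\qquad\text{and}\qquad X+\epsilon XE^{-1}\in K.$$

The second perturbation shows that one occurrence of $E$ has a definite cost.
For $1\leq i\leq n$, we get from~\eqref{eq:signs} that
$$\varphi(X^iEX^{n-i})+\epsilon\,\varphi(X^n)
=\varphi\big(X^{i-1}(X+\epsilon XE^{-1})\,E\,X^{n-i}\big)\leq0.$$

Now we pump the first perturbation. In the expansion of $(X+\epsilon XE)^n$, the
form $\varphi$ is nonpositive on the terms with two or more occurrences of~$E$.
Therefore
$$0\leq\varphi\big((X+\epsilon XE)^n\big)
\leq\varphi(X^n)+\epsilon\sum_{i=1}^n\varphi(X^iEX^{n-i})
\leq(1-n\epsilon^2)\,\varphi(X^n).$$
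Take $n>\epsilon^{-2}$. Since $\varphi(X^n)\geq0$, we obtain $\varphi(X^n)=0$.

Multiplication by $X^{n-1}$ is a linear bijection of $\B$ that maps $K$
into~$K$. So $X^n$ is an interior point of~$K$. A linear form that is
nonnegative on $K$ and vanishes at an interior point is zero.
\qed
\end{proof}

Together with Theorem~\ref{theo:linear}, this gives the following criterion. We
write the concatenation of lists as a product.

\begin{lemma}\label{lem:span}
Let $\A$ recognize $L$ with a cut-point, and let $e,f,G$ be given by
Theorem~\ref{theo:linear}. Let $\Ls_0$ be a set of lists that contains the empty
list and is closed under concatenation, let $t$ be a list, and let
$u,v\in\Sigma^*$. Assume that for all $j\geq1$ and all $s_0,\dots,s_j\in\Ls_0$,
$$u\pad{s_0}v\in L\qquad\text{and}\qquad u\pad{s_0ts_1\cdots ts_j}v\notin L.$$
Then $G(t)$ is not in the linear span of $\{G(s)\mid s\in\Ls_0\}$.
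\end{lemma}

\begin{proof}
Let $\B$ be this span, and assume towards a contradiction that $E=G(t)\in\B$.
Let $\Ls$ be the set of all concatenations of lists from $\Ls_0\cup\{t\}$, so
that $G(s)\in\B$ for all $s\in\Ls$. Let $D$ and $N$ be the forms that
Theorem~\ref{theo:linear} gives for $u$, $v$ and $\Ls$, and let $\eta$ be the
cut-point. For $s\in\Ls$,
$$(N-\eta D)(G(s))=D(G(s))\cdot\big(p_\A(u\pad{s}v)-\eta\big),
\qquad D(G(s))\geq0.$$
So one of the forms $\pm(N-\eta D)$ satisfies~\eqref{eq:signs} for
$\mathcal M=\{G(s)\mid s\in\Ls_0\}$. By Lemma~\ref{lem:pump}, $N=\eta D$
on~$\B$.

The form $D$ is not zero on $\B$. The space $\B$ is spanned by $\mathcal M$, and
also by $\mathcal ME$ because $\B E=\B$. Hence there are $s,s'\in\Ls_0$ with
$D(G(s))\neq0$ and $D(G(s't))\neq0$. The words $u\pad{s}v$ and $u\pad{s't}v$
then both have acceptance probability exactly~$\eta$. This is impossible, since
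the first is in $L$ and the second is not.
\qed
\end{proof}

\subsection{Balanced parentheses}

We isolate the property of $\Lbal$ that matters. A \emph{depth function} for a
language $L\subseteq\Sigma^*$ is an unbounded function $\mu:W\to\nat$, defined
on a submonoid $W$ of $\Sigma^*$, such that:
\begin{itemize}
\item $\mu(xy)=\max\{\mu(x),\mu(y)\}$ for all $x,y\in W$;
\item for every $h\in\nat$ there are $u_h,v_h\in\Sigma^*$ such that, for all
$x\in W$, we have $u_hxv_h\in L$ if and only if $\mu(x)\leq h$.
\end{itemize}

\begin{theorem}\label{theo:depth}
If a language or its complement has a depth function, then no two-way automaton
recognizes it with a cut-point.
\end{theorem}

\begin{proof}
Recognition with a cut-point is invariant under complementation. So assume that
$\A$ recognizes $L$ with a cut-point and that $\mu:W\to\nat$ is a depth function
for~$L$. Let $e,f,G$ be given by Theorem~\ref{theo:linear} for~$W$. For
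$h\in\nat$, let $\Ls_h$ be the set of lists whose members $x$ all satisfy
$\mu(x)\leq h$, and let $\B_h$ be the span of $\{G(s)\mid s\in\Ls_h\}$. The
spaces $\B_h$ form an increasing chain in $\real^{q\times q}$.

Let $h\geq\max\{\mu(e),\mu(f)\}$. For every list $s$, we have
$u_h\pad{s}v_h\in L$ if and only if $s\in\Ls_h$. Choose $x\in W$ with
$\mu(x)>h$. Lemma~\ref{lem:span}, applied to $\Ls_h$ and $t=(x)$, shows that
$G(x)\notin\B_h$, whereas $G(x)\in\B_{\mu(x)}$. So the chain never becomes
constant, which contradicts the finiteness of the dimension.
\qed
\end{proof}

\begin{theorem}\label{theo:bal}
No two-way automaton recognizes $\Lbal$ with a cut-point. In particular, $\Lbal$
is not recognized by any 2QCFA, and it is not stochastic.
\end{theorem}

\begin{proof}
Let $W$ be the monoid of words of height~$0$. For $x,y\in W$, we have
$\depth(xy)=\max\{\depth(x),\depth(y)\}$. The word $\rp^n\lp^n\in W$ has
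depth~$n$. Finally, for $x\in W$, the word $\lp^h\,x\,\rp^h$ is balanced if and
only if $\depth(x)\leq h$. So $\depth$ is a depth function for $\Lbal$, and
Theorem~\ref{theo:depth} applies.
\qed
\end{proof}

The same $W$ works for the Dyck languages with several kinds of parentheses.
Theorem~\ref{theo:depth} also applies to the set of words
$a^{n_0}b\,a^{n_1}b\cdots a^{n_j}b$ whose first block is a longest one. There we
take $W=(a^*b)^*$, with the length of a longest block of $a$'s as $\mu$, and
$u_h=a^hb$ with $v_h$ empty.

\subsection{The middle letter}

The second question of Ambainis and Watrous is easier, and it needs only
Lemma~\ref{lem:minors}.

\begin{theorem}\label{theo:mid}
No two-way automaton recognizes $\Lmid$ with a cut-point.
\end{theorem}

\begin{proof}
Assume that $\A$ recognizes $\Lmid$ with cut-point~$\eta$. Let $n\geq1$, and let
$v_i=b^{2i-1}$ for $1\leq i\leq n$. For $x\in\{a,b\}^n$, the middle letter of
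$b^nxv_i$ is the $i$-th letter of~$x$. Hence the $2^n$ words $y=b^nx$ give $2^n$
distinct sets $J(y)=\{i\mid yv_i\in\Lmid\}$.

Apply Lemma~\ref{lem:minors} to the context that consists of the empty word
and~$v_i$. Let $D_{i,j}$ and $N_{i,j}$ be the two rows of $M_j$, for
$0\leq j\leq2d$. They are linear forms on the space of vectors of minors, whose
dimension $\nu$ depends only on~$d$. For each $y$ and $i$, there is a least $j$
with $D_{i,j}\,m(S_y)\neq0$. For this $j$, the number $p_\A(yv_i)-\eta$ has the
sign of $(N_{i,j}-\eta D_{i,j})\,m(S_y)$.

So $J(y)$ is determined by the signs of $\tau=2(2d+1)n$ linear forms at the
point $m(S_y)$. An arrangement of $\tau$ hyperplanes in $\real^\nu$ has at most
$\sum_{j\leq\nu}2^j\binom{\tau}{j}\leq(2\tau+1)^\nu$ faces. Therefore
$2^n\leq(4(2d+1)n+1)^\nu$, which fails for large~$n$.
\qed
\end{proof}

\subsection{Word problems}

Let $\Gamma$ be a finitely generated group, and let $\pi:\Sigma^*\to\Gamma$ be a
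surjective morphism, with $\Sigma$ finite and nonempty. The \emph{word problem}
of $\Gamma$ is the language $\pi^{-1}(1)$. We show that an automaton for it
yields a linear representation.

\begin{theorem}\label{theo:groups}
If a two-way automaton over $\F$ recognizes the word problem of $\Gamma$ with a
cut-point, then there is a homomorphism from $\Gamma$ to some $\GL_n(\F)$ whose
kernel contains only elements of finite order.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{theo:linear} to $W=\Sigma^*$ and $\pi$. For a list
$s=(x_1,\dots,x_j)$, let $\pi(s)=\pi(x_1\cdots x_j)$, which equals
$\pi(\pad{s})$. For $\gamma\in\Gamma$, let $\B_\gamma$ be the span of
$\{G(s)\mid\pi(s)=\gamma\}$. We have
$$G(s)\,\B_\gamma\subseteq\B_{\pi(s)\gamma}\qquad\text{and}\qquad
\B_\gamma\,G(s)\subseteq\B_{\gamma\pi(s)}.$$
The matrices $G(s)$ are invertible and $\pi$ is onto a group. So all the spaces
$\B_\gamma$ have the same dimension $\ell$, and both inclusions are equalities.

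Let $Y$ be the subspace of $\bigwedge^\ell\real^{q\times q}$ spanned by the
lines $\bigwedge^\ell\B_\gamma$. Left multiplication by $G(s)$ induces an
invertible map $\widetilde G(s)$ on $Y$, which sends the line of $\gamma$ to the
line of $\pi(s)\gamma$. If $\pi(s)=1$, then $\widetilde G(s)$ multiplies the
line of $\gamma$ by the determinant of left multiplication by $G(s)$
on~$\B_\gamma$. This determinant does not depend on $\gamma$, because
$\B_\gamma$ is the image of $\B_1$ under a right multiplication, which commutes
with left multiplications. So $\widetilde G(s)$ is a scalar whenever
$\pi(s)=1$. It follows that $\widetilde G$ induces a homomorphism
$\Gamma\to\PGL(Y)$.

Let $\gamma$ be in its kernel, and let $t$ be a list with $\pi(t)=\gamma$. Then
$\bigwedge^\ell\B_\gamma=\bigwedge^\ell\B_1$, so $\B_\gamma=\B_1$ and
$G(t)\in\B_1$. If $\gamma$ had infinite order, this would contradict
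Lemma~\ref{lem:span} for $\Ls_0=\{s\mid\pi(s)=1\}$ and $u,v$ empty, since
$\pi(s_0ts_1\cdots ts_j)=\gamma^j$.

Finally, $Y$ has a basis of vectors with coordinates in $\F$, and in such a
basis the maps $\widetilde G(s)$ have their entries in~$\F$. The group $\PGL(Y)$
acts faithfully by conjugation on the endomorphisms of $Y$, which gives the
required homomorphism.
\qed
\end{proof}

For torsion-free groups, this determines the power of the model with algebraic
amplitudes. We do not settle the corresponding question for all groups with
torsion.

\begin{theorem}\label{theo:classification}
For a finitely generated torsion-free group $\Gamma$, the following are
equivalent.
\begin{enumerate}
\item $\Gamma$ embeds in $\GL_n(\rat)$ for some $n$.
\item A 2QCFA with algebraic amplitudes recognizes the word problem of $\Gamma$
with bounded error.
\item A 2QCFA with algebraic amplitudes recognizes the word problem of $\Gamma$
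with a cut-point.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $R_w$ be the matrix of $\pi(w)$. The sum of the squares of
the entries of $R_w-I$ is computed by a weighted automaton over $\rat$, and its
zero set is the word problem. So (2) follows from Proposition~\ref{prop:zero}.
Clearly, (2) implies~(3).

Assume (3). By Theorem~\ref{theo:groups}, $\Gamma$ has a faithful
representation by matrices of algebraic numbers. Since $\Gamma$ is finitely
generated, all entries lie in one number field. Viewing this field as a vector
space over $\rat$ gives~(1).
\qed
\end{proof}

Even with arbitrary amplitudes, Theorem~\ref{theo:groups} excludes every
torsion-free group that is not linear over $\real$. An example is the
Baumslag--Solitar group $\langle a,b\mid ab^2a^{-1}=b^3\rangle$.

\section{The Closure Properties of Two-Way Automata}

Qiu~\cite{Qiu08} showed that the languages recognized by 2QCFA with bounded
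error are closed under the boolean operations and reversal, and under a
restricted form of concatenation. The lower bounds above show that general
concatenation, star and morphisms lead out of the class.
\tablename~\ref{tab:summary} collects the results.

\begin{table}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $\{a^nb^n\}$ & palindromes & $\Lmid$ & $\Lbal$\\
\hline
probabilistic & \ok\ \cite{Fre81} & \ko\ \cite{DS92} & \ko\ \cite{DS92} &
\ko\ Th.~\ref{theo:bal}\\
\hline
2QCFA & \ok\ \cite{AW02} & \ok\ \cite{AW02} & \ko\ Th.~\ref{theo:mid} &
\ko\ Th.~\ref{theo:bal}\\
\hline
\multicolumn{5}{c}{(a) Languages}
\end{tabular}

\medskip
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & boolean & reversal & concatenation & star & morphisms\\
\hline
2QCFA & \ok\ \cite{Qiu08} & \ok\ \cite{Qiu08} & \ko\ Th.~\ref{theo:closure} &
\ko\ Th.~\ref{theo:closure} & \ko\ Th.~\ref{theo:closure}\\
\hline
\multicolumn{6}{c}{(b) Operations}
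\end{tabular}
\end{center}
\caption{Two-way automata with bounded error.\label{tab:summary}}
\end{table}

\begin{theorem}\label{theo:closure}
The languages recognized by 2QCFA, with bounded error or with a cut-point, are
not closed under concatenation, star, or letter-to-letter morphisms.
\end{theorem}

\begin{proof}
For each operation, we start from zero sets, which are recognized with bounded
error by Proposition~\ref{prop:zero}. We obtain a language that no two-way
automaton recognizes with a cut-point. Let $W$ be the monoid of words of
height~$0$.

For concatenation, let $L_1=\{w\in\{\lp,\rp\}^*\mid H(w)=-1\}$ and
$L_2=\{\lp,\rp\}^*$. Then $L_1L_2$ is the set of words of positive depth. For
$x\in W$, we have $\lp^hx\notin L_1L_2$ if and only if $\depth(x)\leq h$. So the
complement of $L_1L_2$ has a depth function, and Theorem~\ref{theo:depth}
applies.

For star, add a letter $\#$ and let $L_3=\#L_1\cup\{\lp,\rp\}$. For
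$w\in\{\lp,\rp\}^*$, we have $\#w\in L_3^*$ if and only if $w\in L_1L_2$. So the
complement of $L_3^*$ has the same depth function, with $u_h=\#\lp^h$ and $v_h$
empty.

For morphisms, let $L_4=\{xcy\mid x,y\in\{a,b\}^*,\ |x|=|y|\}$. It is the
intersection of a regular language with the zero set of the function that
counts $+1$ for each letter before the first $c$ and $-1$ for each letter after
it. The morphism that maps $c$ to $a$ and fixes $a$ and $b$ sends $L_4$ onto
$\Lmid$, and Theorem~\ref{theo:mid} applies.
\qed
\end{proof}

\end{document}
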